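\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\kk}{\Bbbk}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ga}{\mathbb{G}_{a}}
\newcommand{\NGV}{\mathcal{N}_{G,V}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Prop}[Lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[Lemma]{Remark}
\newtheorem{eg}[Lemma]{Example}

\title[Bounded zero-separating degrees]{Linear algebraic groups with\\ bounded zero-separating degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a linear algebraic group $G$ over an algebraically closed field, let $\sigma(G)$ be the least $d$ such that the nullcone of every $G$-module is defined by invariants of degree at most $d$, and let $\delta(G)$ be the analogous number for fixed points. In characteristic $p>0$ we show that $\delta(G)$ is the supremum of the orders of the finite $p$-subgroups of $G$. This proves a conjecture of Elmer and Kohls and extends it to non-reductive groups. In characteristic zero we answer a question of theirs: $\sigma(G)$ is finite if and only if $G^{0}$ is trivial or the additive group, and in the latter case $\sigma(G)=\sigma(Z_{2}\times G/G^{0})$. We also classify the groups for which the degrees needed to define the nullcone are bounded in terms of the dimension of the module. The modules constructed for this purpose show that, in characteristic zero, all $G$-modules have finitely generated invariant rings if and only if the unipotent radical of $G$ has dimension at most one.
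\end{abstract}

\maketitle

\section{Introduction}

Several degree bounds in invariant theory, notably Derksen's \cite{Derksen}, begin with a bound for the invariants which define the nullcone. Elmer and Kohls \cite{EK} asked for which groups such a bound can be chosen independently of the representation, either for all points or just for fixed points. In this paper we answer both questions for all linear algebraic groups. We first introduce the notation.

Throughout, $G$ is a linear algebraic group over an algebraically closed field $\kk$, with identity component $G^{0}$ and unipotent radical $R_{u}(G)$. We write $\Ga$ for the additive group and $Z_{2}$ for the group of order two. A $G$-module $V$ is a finite dimensional rational representation. For $v\in V$ let
\[
\epsilon(G,v):=\inf\{d>0\mid f(v)\neq0\text{ for some }f\in\kk[V]^{G}_{d}\}.
\]
The nullcone $\NGV$ consists of the points with $\epsilon(G,v)=\infty$. With $\sup\emptyset=0$, put
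\begin{align*}
\delta(G,V)&:=\sup\{\epsilon(G,v)\mid v\in V^{G}\setminus\NGV\},\\
\sigma(G,V)&:=\sup\{\epsilon(G,v)\mid v\in V\setminus\NGV\}.
\end{align*}
Both numbers are finite by Hilbert's basis theorem. Their suprema over all $G$-modules are denoted by $\delta(G)$ and $\sigma(G)$. For finite groups these are at most $|G|$, and are studied in \cite{CD,EKfin,KS}. For infinite groups we have the following results.

\begin{Theorem}[{Elmer and Kohls \cite[Theorems 1.3--1.6, Corollary 2.2 and Proposition 4.6]{EK}}]\label{Known}\leavevmode
\begin{enumerate}
\item[(a)] Let $\kk$ have characteristic $p>0$. If $G^{0}$ is a torus (possibly trivial), then $\delta(G)$ is the order of a Sylow $p$-subgroup of $G/G^{0}$. For closed subgroups of $\GL_{2}(\kk)$ with an infinite unipotent subgroup, $\delta(G)=\infty$. Only finite groups have finite $\sigma(G)$.
\item[(b)] Let $\kk$ have characteristic zero. Then $\delta(G)=1$ and $\sigma(\Ga)=2$, and $\sigma(G)=\infty$ unless $G^{0}$ is unipotent.
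\end{enumerate}
\end{Theorem}

The same authors later showed that in characteristic $p$ the finite values of $\epsilon(G,v)$ at fixed points are powers of $p$ \cite{EKfix}. They conjectured that $\delta(G)=\infty$ in positive characteristic whenever $G$ is reductive and $G^{0}$ is not a torus \cite[Conjecture 1.2]{EK}. This is true, and reductivity is not needed:

\begin{Theorem}\label{Delta}
Let $\kk$ have characteristic $p>0$. Then
\[
\delta(G)=\sup\{|P|\mid P\text{ a finite $p$-subgroup of }G\}.
\]
This number is finite if and only if $G^{0}$ is a torus (possibly trivial).
\end{Theorem}

The second problem left open in \cite{EK} is whether all unipotent groups in characteristic zero have finite $\sigma(G)$. For $\Ga^{2}$ the lower bound obtained there is $3$. In fact $\sigma(\Ga^{2})$ is infinite, and the full answer is as follows.

\begin{Theorem}\label{Sigma}
Let $\kk$ have characteristic zero. Then $\sigma(G)$ is finite if and only if $G$ is finite or $G^{0}\cong\Ga$. If $G^{0}\cong\Ga$, then $\sigma(G)=\sigma(Z_{2}\times G/G^{0})$.
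\end{Theorem}

When $\sigma(G)$ is infinite, one may still hope for a bound depending on the dimension of the module. So we define
\[
\sigma_{n}(G):=\sup\{\sigma(G,V)\mid\dim V\le n\}.
\]

\begin{Theorem}\label{SigmaN}
The number $\sigma_{n}(G)$ is finite for every $n$ if and only if either $G$ is finite, or $\kk$ has characteristic zero and the (solvable) radical of $G$ is trivial or isomorphic to $\Ga$.
\end{Theorem}

For instance, $\sigma_{10}(\Ga^{2})=\infty$. The representations which show this have matrix entries of degree at most two. Hence Derksen's bound on $\sigma(G,V)$ for reductive groups, which depends only on the group and the degrees of the matrix entries, has no analogue for unipotent groups.

The modules behind Theorem \ref{SigmaN} also determine the groups for which the linear case of Hilbert's fourteenth problem has a positive answer.

\begin{Theorem}\label{Hilbert}
Let $\kk$ have characteristic zero. Then $\kk[V]^{G}$ is finitely generated for every $G$-module $V$ if and only if $\dim R_{u}(G)\le1$.
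\end{Theorem}

The ``if'' part is classical. For actions on arbitrary affine varieties, finite generation characterises reductive groups \cite{Popov}. For modules, Nagata's counterexample was improved to the group $\Ga^{3}$ by Mukai \cite{Mukai}, and realised over all fields by Totaro \cite{Totaro}. A counterexample for $\Ga^{2}$ over $\mathbb{C}$ is given in the recent preprint \cite{H14}. It settles all complex groups with a quotient $\Ga^{2}$, and we claim no priority for those. Theorem \ref{Hilbert} also covers groups without such a quotient, for example $\kk^{2}\rtimes\SL_{2}(\kk)$.

Section \ref{SecGeneral} collects some general facts. The four theorems are then proved in Sections \ref{SecDelta}--\ref{SecHilbert}, in the order stated.

\section{General results on the $\epsilon$-number}\label{SecGeneral}

Invariants can be pulled back along homomorphisms. Thus, if $H$ is a closed subgroup of $G$ and $\varphi$ is an $H$-linear map from an $H$-module to a $G$-module, then
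\begin{equation}\label{Pullback}
\epsilon(H,v)\le\epsilon(G,\varphi(v)).
\end{equation}
In particular $\epsilon(G,v)$ may be computed in any direct summand containing $v$. The next lemma is a variant of \cite[Corollary 3.13]{EKfin}.

\begin{Lemma}\label{Index}
If $m=(G:G^{0})$, then $\sigma_{n}(G)\le m\,\sigma_{n}(G^{0})$ and $\sigma_{n}(G^{0})\le\sigma_{mn}(G)$.
\end{Lemma}

\begin{proof}
Let $v$ be a point of a $G$-module. If a homogeneous $G^{0}$-invariant $f$ is nonzero at $v$, then so is one of the elementary symmetric functions of the $m$ translates of $f$ under $G/G^{0}$. Hence $\epsilon(G^{0},v)\le\epsilon(G,v)\le m\,\epsilon(G^{0},v)$, which gives the first inequality. It also gives the second, because a $G^{0}$-module of dimension $n$ is a direct summand of the restriction of its induced $G$-module, of dimension $mn$.
\end{proof}

We regard $\Ga$ as the upper unitriangular subgroup of $\SL_{2}(\kk)$, so that it raises the weights of the diagonal torus. The following facts are well known; compare the study of the separating variety of $\Ga$ in \cite{DK}.

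\begin{Lemma}\label{Reflection}
Let $\kk$ have characteristic zero, let $X$ be an $\SL_{2}(\kk)$-module, and let $f\in\kk[X]^{\Ga}$ be homogeneous of positive degree.
\begin{enumerate}
\item[(a)] $f$ vanishes on the sum of the positive weight spaces of $X$.
\item[(b)] If $v\in X$ has weight zero and $w_{0}=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, then $f(w_{0}v)=f(v)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The torus normalises $\Ga$, so the nonzero weight components of $f$ are highest weight vectors, and their weights are non-negative. A non-constant monomial in coordinates dual to vectors of positive weight has negative weight. This proves (a). In (b), only the component of weight zero contributes to $f(v)$ and $f(w_{0}v)$, and a highest weight vector of weight zero is fixed by $\SL_{2}(\kk)$.
\end{proof}

Our invariants of large degree come from a standard construction for $q$-difference equations at roots of unity, the $q$-analogue of the $p$-curvature (see \cite{DiVizio}).

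\begin{Lemma}\label{Trace}
Let $K$ be a commutative ring and $q\in K$ with $q^{n}=1$. For a square matrix $M(z)$ over $K[z^{\pm1}]$ put
\[
\tr_{n}(M):=\tr\big(M(q^{n-1}z)\cdots M(qz)M(z)\big)\in K[z^{\pm1}].
\]
\begin{enumerate}
\item[(a)] $\tr_{n}\big(g(qz)M(z)g(z)^{-1}\big)=\tr_{n}(M)$ for every invertible matrix $g(z)$.
\item[(b)] If $M(z)=u(qz)\xi(z)$ for a column $u$ and a row $\xi$, then $\tr_{n}(M)=\prod_{j=0}^{n-1}(\xi u)(q^{j}z)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (a) the inner factors $g(q^{j}z)$ cancel, so the product is conjugated by $g(z)=g(q^{n}z)$. In (b) the product is $u(z)\xi(z)$ times the scalar $\prod_{j=1}^{n-1}(\xi u)(q^{j}z)$.
\end{proof}

For a vector space $E$ we write $\Aff(E):=E\rtimes\GL(E)$. Recall that in characteristic zero $G=R_{u}(G)\rtimes L$ for some reductive, possibly disconnected, subgroup $L$ \cite{Mostow}.

\begin{Lemma}\label{Quotient}
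Let $\kk$ have characteristic zero and $\dim R_{u}(G)\ge2$. Then $G$ has a quotient $E\rtimes L'\subseteq\Aff(E)$ with $\dim E\ge2$ and $L'\subseteq\GL(E)$ reductive. If $G$ is unipotent, it has a quotient $\Ga^{2}$.
\end{Lemma}

\begin{proof}
Let $U=R_{u}(G)$, and let $E$ be the vector group $U/[U,U]$. A nilpotent Lie algebra is generated by any complement of its derived algebra, so $\dim E\le1$ would force $\dim U\le1$. The group $L$ acts linearly on $E$, and we let $L'$ be its image in $\GL(E)$. If $G$ is unipotent, then $L'$ is trivial, and $E$ maps onto $\Ga^{2}$.
\end{proof}

\section{The $\delta$-number in positive characteristic}\label{SecDelta}

In this section $\kk$ has characteristic $p>0$. The strategy of \cite{EK} is to find $G$-modules which are free over large finite $p$-subgroups $P$. It is enough to find a single fixed point outside the nullcone which lies in the image of the transfer of $P$, and such a point always exists.

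\begin{Prop}\label{Transfer}
If $P$ is a finite $p$-subgroup of $G$, then $\delta(G)\ge|P|$.
\end{Prop}

\begin{proof}
Embed $G$ as a closed subgroup of $\Gamma=\GL_{n}(\kk)$, and let $\Gamma$ act on $\kk[\Gamma]$ by left translation. The image of the transfer $\operatorname{Tr}(w):=\sum_{h\in P}h\cdot w$ is an ideal of $\kk[\Gamma]^{P}$. As $\kk[\Gamma]$ is integral over $\kk[\Gamma]^{P}$, this ideal either contains $1$ or vanishes at some point $\gamma\in\Gamma$. The second case does not occur: $P$ acts freely on $\Gamma$, so a function $w$ equal to $1$ at $\gamma$ and to $0$ on the rest of $P\gamma$ satisfies $\operatorname{Tr}(w)(\gamma)=1$. Hence $\operatorname{Tr}(w)=1$ for some $w\in\kk[\Gamma]$.

Let $V$ be the finite dimensional $\Gamma$-module generated by $w$. It contains the nonzero $\Gamma$-fixed point $v:=1$. Since $\Gamma$ is geometrically reductive \cite{Haboush}, some homogeneous $\Gamma$-invariant of positive degree is nonzero at $v$. Therefore $v\in V^{G}\setminus\NGV$.

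The $P$-linear map $\kk P\to V$, $h\mapsto h\cdot w$, sends $s:=\sum_{h\in P}h$ to $v$. In the regular representation we have $\epsilon(P,s)=|P|$ by \cite[Lemma 3.2]{EK}. Now \eqref{Pullback} gives $\delta(G,V)\ge\epsilon(G,v)\ge|P|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Delta}]
Suppose $G^{0}$ is not a torus. A connected group with a nilpotent Borel subgroup equals that subgroup, so the Borel subgroups of $G^{0}$ are not tori. Thus $G$ contains a non-trivial connected unipotent group, and hence a copy of $\Ga$. It therefore contains $(\FF_{p^{r}},+)$ for every $r$, and by Proposition \ref{Transfer} both sides of the formula are infinite.

Suppose $G^{0}$ is a torus, and let $P$ be a Sylow $p$-subgroup of $G/G^{0}$. Then $\delta(G)=|P|$ by Theorem \ref{Known}(a). The $p$th power map is bijective on $G^{0}$, so $H^{2}(P,G^{0})=0$ and $P$ lifts to a subgroup of $G$. By Proposition \ref{Transfer}, no finite $p$-subgroup is larger.
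\end{proof}

\section{The $\sigma$-number in characteristic zero}\label{SecSigma}

We start with a family of ten-dimensional modules for $\Ga^{2}$, which works in every characteristic. The action is by gauge transformations of $2\times2$ systems of $q$-difference equations, similar to the systems in \cite{JS}.

Fix $q\in\kk^{*}$, and consider matrices $M(z)=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ over $\kk[z]$ with
\[
\deg a\le2,\qquad\deg b\le3,\qquad\deg c\le1,\qquad\deg d\le2.
\]
We write $a=\sum a_{i}z^{i}$, and similarly for the other entries. For $(s,t)\in\Ga^{2}$ put $\ell=s+tz$ and $\ell^{+}=s+qtz$, and define
\begin{equation}\label{Action}
\begin{aligned}
(s,t)*M&:=\begin{pmatrix}1&\ell^{+}\\0&1\end{pmatrix}M\begin{pmatrix}1&-\ell\\0&1\end{pmatrix}\\
&\phantom{:}=\begin{pmatrix}a+\ell^{+}c&b+\ell^{+}d-\ell a-\ell\ell^{+}c\\c&d-\ell c\end{pmatrix}.
\end{aligned}
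\end{equation}
This linear action respects the degree bounds and fixes the linear forms $a_{0}+d_{0}$ and $a_{2}+qd_{2}$. Their common kernel is a module $Y_{q}$ of dimension $10$.

\begin{Prop}\label{Ten}
Let $v=\left(\begin{smallmatrix}z&0\\0&0\end{smallmatrix}\right)\in Y_{q}$. Then $\epsilon(\Ga^{2},v)$ is the (finite or infinite) order of $q$ in $\kk^{*}$.
\end{Prop}

\begin{proof}
For $\lambda\in\kk^{*}$, formula \eqref{Action} gives
\begin{align*}
(-\lambda^{-1},0)*\begin{pmatrix}z&0\\\lambda z&0\end{pmatrix}&=\begin{pmatrix}0&0\\\lambda z&z\end{pmatrix},\\
(0,-\lambda^{-1})*\begin{pmatrix}qz&0\\\lambda&0\end{pmatrix}&=\begin{pmatrix}0&0\\\lambda&z\end{pmatrix}.
\end{align*}
An invariant $f$ takes equal values at the two matrices in each line. These equalities are polynomial in $\lambda$, so they hold at $\lambda=0$ as well. Hence
\[
f(v)=f\begin{pmatrix}0&0\\0&z\end{pmatrix}=f(qv).
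\]
If $f$ is homogeneous and $f(v)\ne0$, it follows that $q^{\deg f}=1$. Conversely, let $q^{n}=1$. By Lemma \ref{Trace}, the coefficient of $z^{n}$ in $\tr_{n}(M)$ is an invariant of degree $n$. Its value at $v$ is $q^{n(n-1)/2}\neq0$.
\end{proof}

Since $\kk$ contains roots of unity of arbitrarily large order, Lemma \ref{Quotient} yields:

\begin{Corollary}\label{Unipotent}
If $\kk$ has characteristic zero and $G$ is unipotent of dimension at least two, then $\sigma_{10}(G)=\infty$.
\end{Corollary}

We turn to the groups with $G^{0}\cong\Ga$. The upper bound below uses a vector-valued form of the quadratic invariants in \cite[Section 3]{EKsep}.

\begin{Prop}\label{OneDim}
If $\kk$ has characteristic zero and $G^{0}\cong\Ga$, then $\sigma(G)=\sigma(Z_{2}\times G/G^{0})$.
\end{Prop}

\begin{proof}
Write $G=\Ga\rtimes F$, where $F\cong G/G^{0}$ acts on $\Ga$ by a character $\chi$. A $G$-module is an $F$-module $V$ with a nilpotent endomorphism $D$ such that $gDg^{-1}=\chi(g)D$ for $g\in F$; here $t\in\Ga$ acts as $\exp(tD)$. Choose an $F$-stable complement $P_{n}$ of $\ker D^{n}+D(\ker D^{n+2})$ in $\ker D^{n+1}$. The usual construction of the Jordan form shows that
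\begin{equation}\label{Jordan}
V=\bigoplus_{n\ge0}\bigoplus_{i=0}^{n}D^{i}P_{n},
\end{equation}
with $D^{i}$ injective on $P_{n}$ for $i\le n$. Define linear maps $x_{n,i}\colon V\to P_{n}$ by $v=\sum D^{i}x_{n,i}(v)$, and put $x_{n,-1}=0$. Then
\begin{equation}\label{Coordinates}
x_{n,i}(Dv)=x_{n,i-1}(v),\qquad x_{n,i}(gv)=\chi(g)^{i}\,g\,x_{n,i}(v)\quad(g\in F).
\end{equation}

We first prove $\sigma(G)\le\sigma(Z_{2}\times F)$. The action of $\Ga$ extends to $\SL_{2}(\kk)$ in such a way that $D^{i}P_{n}$ has weight $2i-n$. By Lemma \ref{Reflection}(a), any $v\notin\NGV$ satisfies $x_{n,j}(v)\neq0$ for some $n,j$ with $2j\le n$. Let $v$ be any point with the latter property. Fix such an $n$, take $j$ minimal, and put $w:=x_{n,j}(v)$. Let $W:=P_{n}\otimes\chi^{j}$, and consider the quadratic map
\[
\Phi:=\sum_{i=0}^{2j}(-1)^{i+j}\,x_{n,i}\otimes x_{n,2j-i}\colon V\longrightarrow W\otimes W.
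\]
By \eqref{Coordinates}, $\Phi$ is $F$-equivariant, and the terms of its derivative along $D$ cancel in pairs. So $\Phi$ is constant on $\Ga$-orbits. The minimality of $j$ gives $\Phi(v)=w\otimes w$.

Let the generator of $Z_{2}$ act on $W$ as $-1$. There is a homogeneous $h\in\kk[W]^{Z_{2}\times F}$ with $h(w)\ne0$, whose degree is positive, at most $\sigma(Z_{2}\times F)$, and necessarily even, say $2m$. Pullback along $w'\mapsto w'\otimes w'$ is an $F$-linear surjection $\kk[W\otimes W]_{m}\to\kk[W]_{2m}$, so $h$ has an $F$-invariant preimage $\tilde h$. Then $\tilde h\circ\Phi$ is a $G$-invariant of degree $2m$ whose value at $v$ is $h(w)\neq0$.

For the reverse inequality, we may project onto irreducible summands and use \eqref{Pullback}. So it suffices to show $\epsilon(Z_{2}\times F,w)\le\sigma(G)$ for a nonzero point $w$ of an irreducible $(Z_{2}\times F)$-module $W$. If $Z_{2}$ acts trivially, this follows by viewing $W$ as a $G$-module. Otherwise its generator acts as $-1$. Consider the $G$-module
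\[
V=(W\otimes\chi^{-1})\oplus W\oplus(W\otimes\chi),\qquad D(v_{0},v_{1},v_{2})=(0,v_{0},v_{1}).
\]
The construction above, with $n=2$ and $j=1$, shows that $v=(0,w,0)$ is outside the nullcone. As a $\Ga$-module, $V\cong W\otimes S^{2}(\kk^{2})$. The middle summand is the zero weight space, on which $w_{0}$ acts as $-1$. By Lemma \ref{Reflection}(b), every $G$-invariant restricts to a $(Z_{2}\times F)$-invariant on this summand. Hence $\epsilon(Z_{2}\times F,w)\le\epsilon(G,v)\le\sigma(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Sigma}]
If $\sigma(G)$ is finite, then $G^{0}$ is unipotent by Theorem \ref{Known}(b), and $\dim G^{0}\le1$ by Corollary \ref{Unipotent} and Lemma \ref{Index}. Conversely, finite groups have finite $\sigma(G)$, and Proposition \ref{OneDim} deals with $G^{0}\cong\Ga$.
\end{proof}

\begin{eg}
In characteristic zero the $\sigma$-number of a finite abelian group is its exponent, as one sees from the one-dimensional modules. So if $G^{0}\cong\Ga$ and $G/G^{0}$ is abelian of exponent $m$, then $\sigma(G)=\operatorname{lcm}(2,m)$.
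\end{eg}

\section{The $\sigma$-number in bounded dimension}\label{SecBounded}

In view of Lemma \ref{Quotient}, we need a version of Proposition \ref{Ten} in which the action extends to the whole affine group. Until the proof of Theorem \ref{SigmaN}, we assume that $\kk$ has characteristic zero. Let $E$ be a vector space of dimension at least two, with a basis whose first two members are $x$ and $y$. Let $\tau\in\GL(E)$ exchange $x$ and $y$ and fix the other basis vectors. We abbreviate the weight $(i,j,0,\dots,0)$ of the diagonal torus to $(i,j)$, and put
\[
\Lambda:=\kk[z^{\pm1}],\qquad c:=\tfrac12(z+z^{-1}),\qquad X_{\Lambda}:=X\otimes\Lambda\quad\text{for a vector space }X.
\]
Writing $\mathbb{S}_{\lambda}$ for the Schur functors, let $A=A_{1}\oplus A_{2}$ and $B=B_{1}\oplus B_{2}$, where
\[
A_{1}=\mathbb{S}_{(2,1)}E,\quad A_{2}=S^{3}E,\quad B_{1}=\mathbb{S}_{(3,2)}E,\quad B_{2}=\mathbb{S}_{(4,1)}E.
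\]

\begin{Lemma}\label{Pieri}
There exist a $\GL(E)$-equivariant $\Lambda$-linear map $S^{2}E\otimes A_{\Lambda}\to B_{\Lambda}$, written $f\otimes a\mapsto f\cdot a$, whose entries are polynomials of degree at most two in $c$, and elements $a_{1},a_{2}\in A$ and $b_{1},b_{2}\in B^{*}$, such that for all $a\in A$
\begin{align}
xy\cdot a_{2}&=c\,x^{2}\cdot a_{1},&xy\cdot a_{1}&=c\,y^{2}\cdot a_{2},\label{RelA}\\
b_{2}(xy\cdot a)&=c\,b_{1}(x^{2}\cdot a),&b_{1}(xy\cdot a)&=c\,b_{2}(y^{2}\cdot a),\label{RelB}
\end{align}
and such that $\pi:=b_{1}(x^{2}\cdot a_{1})=b_{2}(y^{2}\cdot a_{2})$ is a nonzero element of $\Lambda$.
\end{Lemma}

\begin{proof}
By Pieri's rule \cite[\S6.1]{FH}, each $B_{j}$ occurs exactly once in each $S^{2}E\otimes A_{i}$. Let $\varphi_{ij}\colon S^{2}E\otimes A_{i}\to B_{j}$ be the projection, which is natural in $E$. The weight spaces of $\mathbb{S}_{\lambda}E$ for weights supported in the first two coordinates are those of $\mathbb{S}_{\lambda}\langle x,y\rangle$. On these spaces we may therefore compute as if $E=\langle x,y\rangle$, in which case $\mathbb{S}_{(k,l)}E=S^{k-l}E\otimes\omega^{l}$ with $\omega=x\wedge y$.

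The spaces of weight $(1,2)$ in $A_{1},A_{2}$ are spanned by $m_{1}=y\omega$ and $m_{2}=xy^{2}$, and we have $\tau m_{1}=-x\omega$ and $\tau m_{2}=x^{2}y$. The spaces of weight $(3,2)$ in $B_{1},B_{2}$ are spanned by $n_{1}=x\omega^{2}$ and $n_{2}=x^{2}y\omega$. Up to nonzero scalars, the $\varphi_{ij}$ are the classical transvectants. Omitting the powers of $\omega$, we find:
\[
\begin{array}{c|c|c|c}
ij&\varphi_{ij}(f\otimes h)&\varphi_{ij}(x^{2}\otimes m_{i})&\varphi_{ij}(xy\otimes\tau m_{i})\\\hline
11&f_{x}h_{y}-f_{y}h_{x}&2x&x\\
12&fh&x^{2}y&-x^{2}y\\
21&f_{xx}h_{yy}-2f_{xy}h_{xy}+f_{yy}h_{xx}&4x&-4x\\
22&f_{x}h_{y}-f_{y}h_{x}&4x^{2}y&-x^{2}y
\end{array}
\]
After rescaling, $\varphi_{ij}(x^{2}\otimes m_{i})=n_{j}$ and $\varphi_{ij}(xy\otimes\tau m_{i})=r_{ij}n_{j}$, where
\[
r_{11}=\tfrac12,\qquad r_{12}=r_{21}=-1,\qquad r_{22}=-\tfrac14.
\]
Put $\Delta=(c-\frac12)(c+1)(c+\frac14)$ and $\kappa_{ij}=\Delta/(r_{ij}-c)$, a quadratic polynomial in $c$. We take the map $\sum_{i,j}\kappa_{ij}\varphi_{ij}$. It satisfies
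\begin{equation}\label{RankOne}
xy\cdot\tau m_{i}-c\,x^{2}\cdot m_{i}=\Delta\,(n_{1}+n_{2})\qquad(i=1,2).
\end{equation}

Let $a_{1}=m_{1}-m_{2}$ and $a_{2}=\tau a_{1}$. Let $b_{1}$ vanish on the weight spaces of weight other than $(3,2)$, with $b_{1}(n_{1})=1$ and $b_{1}(n_{2})=-1$, and let $b_{2}=b_{1}\circ\tau$. The first equation of \eqref{RelA} follows from \eqref{RankOne}. Both sides of the first equation of \eqref{RelB} vanish on weight vectors $a$ of weight other than $(1,2)$. For $a=m_{i}$ their difference is $b_{1}$ applied to \eqref{RankOne}, which is zero. The remaining equations, and the equality of the two expressions for $\pi$, follow by applying $\tau$. Finally, $\pi=\kappa_{11}-\kappa_{12}-\kappa_{21}+\kappa_{22}$ takes the value $-9/8$ at $c=\frac12$, so it is nonzero.
\end{proof}

Let $Q=Q_{0}\oplus Q_{1}\oplus Q_{2}:=A\oplus(E\otimes A)\oplus B$. For $e\in E$ define a $\Lambda$-linear endomorphism $D_{e}$ of $Q_{\Lambda}$ by
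\[
D_{e}(a)=e\otimes a,\qquad D_{e}(e'\otimes a)=ee'\cdot a,\qquad D_{e}(B)=0.
\]
These maps commute, depend linearly on $e$, and satisfy $D_{e}^{3}=0$ and $gD_{e}g^{-1}=D_{ge}$ for $g\in\GL(E)$. Letting $e$ act as $\exp(D_{e})$ therefore defines a representation $\rho_{z}$ of $\Aff(E)$ by matrices over $\Lambda$. For $q\in\kk^{*}$, we let $\Aff(E)$ act on $\End(Q)_{\Lambda}$ by
\begin{equation}\label{Gauge}
g*M(z):=\rho_{qz}(g)\,M(z)\,\rho_{z}(g)^{-1}.
\end{equation}
Given an integer $N$, consider the matrices $M$ whose block $Q_{j}\to Q_{i}$ involves only powers $z^{m}$ with $|m|\le N+2(i-j)$. They form a stable subspace. Indeed, $\GL(E)$ acts by constant block diagonal matrices, while $D_{e}$ maps each layer to the next and involves only powers $z^{m}$ with $|m|\le2$. We call this $\Aff(E)$-module $V_{q}$. Its dimension is finite and independent of $q$.

\begin{Prop}\label{Affine}
There are $u\in Q_{\Lambda}$ and $\xi\in(Q^{*})_{\Lambda}$ with $\xi u\neq0$, and an integer $N$, such that for every $q\in\kk^{*}$ the point $v:=u(qz)\xi(z)$ lies in $V_{q}$ and has the following properties.
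\begin{enumerate}
\item[(a)] If $f\in\kk[V_{q}]^{E}$ is homogeneous of degree $d>0$ and $f(v)\ne0$, then $q^{2d}=1$.
\item[(b)] If $q^{n}=1$, then some $\Aff(E)$-invariant of degree $n$ is nonzero at $v$.
\end{enumerate}
\end{Prop}

\begin{proof}
Put $\alpha_{1}=D_{x}a_{1}$, $\alpha_{2}=D_{y}a_{2}$, $\beta_{1}=b_{1}D_{x}$ and $\beta_{2}=b_{2}D_{y}$, where the $b_{i}$ are extended by zero to $Q$. Equations \eqref{RelA} and \eqref{RelB} say that
\begin{equation}\label{Kernel}
\begin{aligned}
D_{x}(\alpha_{2}-c\alpha_{1})&=0,&\qquad D_{y}(\alpha_{1}-c\alpha_{2})&=0,\\
(\beta_{2}-c\beta_{1})D_{x}&=0,&(\beta_{1}-c\beta_{2})D_{y}&=0.
\end{aligned}
\end{equation}
Moreover $\beta_{1}\alpha_{1}=\beta_{2}\alpha_{2}=\pi$ and $\beta_{1}\alpha_{2}=\beta_{2}\alpha_{1}=c\pi$. Define
\[
u=\alpha_{2}-z\alpha_{1},\quad u'=\alpha_{2}-z^{-1}\alpha_{1},\quad\xi=\beta_{2}-z^{-1}\beta_{1},\quad\xi'=\beta_{2}-z\beta_{1}.
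\]
Then $\xi u=2(1-c^{2})\pi\neq0$.

For $e\in\{x,y\}$, the subgroup $\kk e\cong\Ga$ acts on $Q_{\Lambda}$ with generator $D=D_{e}$, and on $(Q^{*})_{\Lambda}$ with generator $D\colon\eta\mapsto-\eta D_{e}$. Call two vectors $p,p'$ in either space an \emph{$e$-pair} if $p-p'\in\operatorname{im}D$ and $p+p'\in\ker D$. We have
\begin{align*}
u-u'&=(z^{-1}-z)\alpha_{1},&u+u'&=2(\alpha_{2}-c\alpha_{1}),\\
u'-z^{-2}u&=(1-z^{-2})\alpha_{2},&u'+z^{-2}u&=-2z^{-1}(\alpha_{1}-c\alpha_{2}).
\end{align*}
By \eqref{Kernel}, $(u,u')$ is an $x$-pair and $(u',z^{-2}u)$ is a $y$-pair. The same calculation with $z$ inverted shows that $(\xi,\xi')$ is an $x$-pair and $(\xi',z^{2}\xi)$ is a $y$-pair.

Consider the $\SL_{2}(\kk)$-module $X=\kk\oplus S^{2}(\kk^{2})$. Let $o$ be a lowest weight vector of the second summand, and put $o^{\pm}=(1,\pm Do)$. These two vectors have weight zero and are exchanged by $w_{0}$. For any $e$-pair $(p,p')$ there is a $\kk$-linear, $\Ga$-equivariant map on $X$ with $o^{+}\mapsto p$ and $o^{-}\mapsto p'$. Indeed, as $D^{3}=0$, we may send $1$ to $\frac12(p+p')$ and $o$ to a preimage of $\frac12(p-p')$ under $D$. Choose such maps $\theta_{e}\colon X\to Q_{\Lambda}$ and $\theta'_{e}\colon X\to(Q^{*})_{\Lambda}$ for the four pairs above. Then
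\[
\Theta_{e}\colon X\otimes X\to\End(Q)_{\Lambda},\qquad s\otimes s'\mapsto\theta_{e}(s)(qz)\;\theta'_{e}(s')(z),
\]
is $\kk e$-equivariant for the action \eqref{Gauge}. The powers of $z$ occurring in its image are bounded independently of $q$. So we can fix $N$ such that $V_{q}$ contains the images of $\Theta_{x}$ and $\Theta_{y}$ for all $q$. With $v':=u'(qz)\xi'(z)$ we have
\begin{align*}
\Theta_{x}(o^{+}\otimes o^{+})&=v,&\Theta_{x}(o^{-}\otimes o^{-})&=v',\\
\Theta_{y}(o^{+}\otimes o^{+})&=v',&\Theta_{y}(o^{-}\otimes o^{-})&=(qz)^{-2}z^{2}v=q^{-2}v.
\end{align*}
For $f$ as in (a), apply Lemma \ref{Reflection}(b) to $f\circ\Theta_{x}$ and $f\circ\Theta_{y}$. We obtain $f(v)=f(v')=f(q^{-2}v)$, which proves (a).

If $q^{n}=1$, then by Lemma \ref{Trace} the coefficients of $\tr_{n}(M)$ are $\Aff(E)$-invariants of degree $n$, and $\tr_{n}(v)=\prod_{j}(\xi u)(q^{j}z)\neq0$. This proves (b).
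\end{proof}

\begin{proof}[Proof of Theorem \ref{SigmaN}]
The claim is clear for finite groups, so by Lemma \ref{Index} we may assume that $G$ is connected and non-trivial.

Let $\kk$ have characteristic zero. If the radical is trivial, then $G$ is semisimple and has finitely many isomorphism classes of modules in each dimension. Hence each $\sigma_{n}(G)$ is finite. If the radical is $\Ga$, then $G=\Ga\times S$ with $S$ semisimple, since $S$ has no non-trivial characters. The decomposition \eqref{Jordan}, with $S$ in place of $F$, shows that a $G$-module is determined by the $S$-modules $P_{0},P_{1},\dots$. So again there are finitely many in each dimension.

In the remaining cases, either the radical is not unipotent or $\dim R_{u}(G)\ge2$. In the first case $G$ has a non-trivial character $\chi$, and the point $v=(1,1)$ of $\chi\oplus\chi^{-m}$ satisfies $\epsilon(G,v)=m+1$. Thus $\sigma_{2}(G)=\infty$. In the second case, Lemma \ref{Quotient} makes each $V_{q}$ a $G$-module, and the image of $G$ in $\Aff(E)$ contains $E$. If $q$ has odd order $m$, then Proposition \ref{Affine} gives $\epsilon(G,v)=m$. Thus $\sigma_{n}(G)=\infty$ for $n=\dim V_{q}$.

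Now let $\kk$ have characteristic $p>0$. Here the examples of \cite{EK} suffice after a small change. If $G$ is unipotent, it has a quotient $\Ga$, which has three-dimensional modules $V$ with $\sigma(\Ga,V)=p^{r}$ for all $r\ge1$ \cite[Proposition 4.4]{EK}. Otherwise $G$ contains a torus $T\cong\kk^{*}$, and we argue as in \cite[Proposition 4.2]{EK}. Take a faithful module $X$ with a basis of $T$-eigenvectors, a basis vector $v_{0}$ of weight $k\ne0$, and its dual coordinate $y_{0}$. For $m=p^{r}$, the $m$th powers of linear forms make up a submodule $X'\subseteq S^{m}(X^{*})$ of dimension $\dim X$. Evaluation $(v,h)\mapsto h(v)$ is an invariant of degree $m+1$ on $X\oplus X'$ which is nonzero at $(v_{0},y_{0}^{m})$. The two components of this point have weights $k$ and $-mk$, so any $T$-invariant monomial which is nonzero there has degree divisible by $m+1$. Hence $\sigma(G,X\oplus X')\ge p^{r}+1$, and $\sigma_{2\dim X}(G)=\infty$.
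\end{proof}

\section{Finite generation of invariants}\label{SecHilbert}

We return to characteristic zero and keep the notation of Section \ref{SecBounded}. If $q$ has infinite order, then $v$ lies in the nullcone of $V_{q}$. Over a finite field, however, $q$ becomes a root of unity, and $v$ leaves the nullcone. We show that this is incompatible with finite generation. Disproving finite generation by comparison with positive characteristic is an idea familiar from \cite{GNW}.

We use generic freeness in the following form \cite[Lemma 8.1]{HR}. Let $R$ be a noetherian domain, $\mathcal{A}$ a finitely generated $R$-algebra, and $\mathcal{S}$ a finitely generated $\mathcal{A}$-algebra. Then the cokernel of $\mathcal{A}\to\mathcal{S}$ becomes a free $R$-module after inverting a suitable nonzero element of $R$.

\begin{Prop}\label{NotFG}
Let $q=2$ and $W:=V_{q}\oplus\kk\oplus E$. Let $\GL(E)$ act on the three summands in the natural way, and let $e\in E$ act by
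\[
e*(M,t,w)=(e*M,\,t,\,w+te).
\]
Then $W$ is an $\Aff(E)$-module, and $\kk[W]^{E}$ is not finitely generated.
\end{Prop}

\begin{proof}
The first claim is clear. Choose bases of the $Q_{i}$, and use the coefficients of the entries of $M$ as coordinates on $V_{q}$. Since $e*M$ has degree at most four in $e$, the coordinates $h_{1},\dots,h_{l}$ of
\[
t^{4}\big((-w/t)*M\big)
\]
are polynomials on $W$. They are homogeneous of degree five and $E$-invariant.

Suppose that $\kk[W]^{E}=\kk[f_{1},\dots,f_{m}]$. We may assume that the $f_{i}$ are homogeneous of positive degree and include $t,h_{1},\dots,h_{l}$. By Proposition \ref{Affine}(a), they all vanish at $(v,0,0)$. Let $R\subseteq\kk$ be a finitely generated subring containing $\frac12$, the coefficients of the $f_{i}$, of $u$, of $\xi$ and of the matrices $D_{e}$ for $e$ in our basis, and the inverse of one nonzero coefficient of $\xi u$. Let $\mathcal{S}$ be the polynomial ring over $R$ in the coordinates of $W$, and put
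\[
\mathcal{A}=R[f_{1},\dots,f_{m}],\qquad C=\mathcal{S}/\mathcal{A}.
\]
Applying generic freeness to $\mathcal{S}$ and $\mathcal{S}/t\mathcal{S}$, and enlarging $R$, we may assume that the $\mathcal{A}$-modules $C$ and $C/tC$ are free over $R$.

Then $C$ embeds in $C\otimes_{R}\kk=\kk[W]/\kk[W]^{E}$. Multiplication by $t$ is injective on the latter, because $f$ is invariant whenever $tf$ is. Thus
\[
0\longrightarrow C\stackrel{t}{\longrightarrow}C\longrightarrow C/tC\longrightarrow0
\]
is exact, and it splits over $R$. Let $\FF$ be the residue field of a maximal ideal of $R$, and let $\bar{\mathcal{A}}$ be the image of $\mathcal{A}$ in $\bar{\mathcal{S}}=\mathcal{S}\otimes_{R}\FF$. It follows that $t$ acts injectively on $C\otimes_{R}\FF=\bar{\mathcal{S}}/\bar{\mathcal{A}}$.

The field $\FF$ is finite, so $q^{n}=1$ in $\FF$ for some $n>0$. As $\xi u$ remains nonzero over $\FF$, Lemma \ref{Trace}(b) shows that some coefficient $g$ of $\tr_{n}(M)$ is nonzero at the reduction $\bar v$ of $v$. This $g$ is a homogeneous polynomial of degree $n$ in the coordinates of $M$. Lemma \ref{Trace}(a), applied over $\bar{\mathcal{S}}[t^{-1}]$, gives
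\[
t^{4n}g(M)=t^{4n}g\big((-w/t)*M\big)=g(\bar h_{1},\dots,\bar h_{l})\in\bar{\mathcal{A}}.
\]
Hence $g\in\bar{\mathcal{A}}$. But every homogeneous element of $\bar{\mathcal{A}}$ of positive degree vanishes at $(\bar v,0,0)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Hilbert}]
Let $U=R_{u}(G)$. If $\dim U\le1$, then $\kk[V]^{U}$ is finitely generated by Weitzenb\"ock's theorem \cite{Weitzenbock}. Since $G/U$ is reductive, $\kk[V]^{G}=(\kk[V]^{U})^{G/U}$ is finitely generated as well.

If $\dim U\ge2$, then by Lemma \ref{Quotient} we may assume $G=E\rtimes L$ with $L\subseteq\GL(E)$ reductive and $\dim E\ge2$. Let $W$ be as in Proposition \ref{NotFG}. Embed $L$, with the left translation action, as a closed stable subvariety of an $L$-module $X$, and let $E$ act trivially on $X$. Taking $L$-invariants is exact, so we obtain a surjection of algebras
\[
\kk[W\oplus X]^{G}=(\kk[W]^{E}\otimes\kk[X])^{L}\longrightarrow(\kk[W]^{E}\otimes\kk[L])^{L}\cong\kk[W]^{E}.
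\]
Therefore $\kk[W\oplus X]^{G}$ is not finitely generated.
\end{proof}

\begin{rem}
For a unipotent group $G$ in characteristic zero, our results show that the following are equivalent: $\sigma(G)<\infty$; $\sigma(G)\le2$; $\sigma_{10}(G)<\infty$; every ring $\kk[V]^{G}$ is finitely generated; $\dim G\le1$.
\end{rem}

\end{document}
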